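\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\title{Exact Capacities and Sharp Thresholds\\ for Sticky and Related Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Ca}{\mathsf{Cap}}
\newcommand{\KL}{D_{\mathsf{KL}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pb}{\bar p}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact capacity, and the capacity-achieving run-length distribution, of the geometric sticky channel for all replication parameters $p\le p_g$ and of the elementary duplication channel for all $p\le p_e$. The thresholds $p_g\in(2/5,1/2)$ and $p_e\in(1/10,3-2\sqrt2)$ are the roots of explicit equations. In these ranges the analytical upper bounds of Cheraghchi and Ribeiro, which were thought not to be attained, equal the capacity. Both thresholds are sharp: beyond them the bounds are strict, and the capacity is not analytic at either threshold. For every $p$, we show that the capacity is the infimum of an explicit family of finite corrections to these bounds. Finally, we identify the limiting capacity of the geometric deletion channel under heavy replication, and lower the fully analytical bound on it from $0.73$ to $0.345$ bits/channel use.
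\end{abstract}

\section{Introduction}

A repeat channel replaces each input bit by a random number of copies, drawn independently from a fixed distribution $D$. The receiver cannot tell which output bits came from which input bit. This loss of synchronization makes the capacity hard to determine, with the binary deletion channel as the best known example (see the survey \cite{CR21}).

The channel is \emph{sticky} if $D(0)=0$. It then preserves the runs of the input and perturbs only their lengths. The two standard examples are the \emph{geometric sticky channel} and the \emph{elementary duplication channel}. Writing $\pb=1-p$, they are given respectively by
\[
D_1(k)=\pb\,p^{k-1}\quad(k\ge1),\qquad\qquad D_2(1)=\pb,\quad D_2(2)=p .
\]
A close relative that does delete bits is the \emph{geometric deletion channel}, with $D_0(k)=\pb\,p^k$ for $k\ge0$. To our knowledge, none of these three capacities was known exactly for any $p\in(0,1)$. In this work we determine the first two on an interval of $p$, and we locate the exact point at which each formula stops being valid.

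\subsection{Previous work}

Mitzenmacher \cite{Mit08} expressed the capacity of a sticky channel as the capacity per unit cost of a memoryless channel on run lengths. Combined with the dual bound of Abdel-Ghaffar \cite{AG93}, this gave close numerical bounds for $D_2$ \cite{Mit08} and for $D_1$ \cite{MTL12}. Analytical lower bounds for $D_1$ appear in \cite{ISW16}, and asymptotics for small duplication probability in \cite{RA13}.

Our starting point is the work of Cheraghchi and Ribeiro \cite{CR19}. Using the framework of \cite{Che19}, they constructed for $D_1$ and $D_2$ distributions that meet every dual constraint with equality (\emph{zero KL-gap}), and deduced analytical upper bounds. They noted that these bounds would be exact if the distributions were channel outputs, but stated, without proof, that they are not. They also proved that the capacity of the geometric deletion channel is at most $\frac{1}{2\log 2}+o(1)\approx0.72$ bits as $p\to1$. Evaluating their bounds numerically gives $0.339$ bits at $p=0.99$.

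Exact results have recently been found for other sticky channels. Kova\v{c}evi\'c \cite{Kov26} exhibited replication distributions, including weighted Fuss--Catalan laws, for which the Shannon and zero-error capacities coincide. Bouette, Pearson, Con, and Ribeiro \cite{BPCR26} determined capacities of channels that lengthen each run by an amount independent of its length. Neither result covers $D_1$ or $D_2$.

\subsection{Contributions}

\paragraph{Exact capacities}
For each of $D_1$ and $D_2$ there is an explicit integral $\varphi(y)$, given in \eqref{eq:phi1} and \eqref{eq:phi2}. Let $q_*\in(0,1)$ solve $\sum_{y\ge1}q_*^ye^{-\varphi(y)}=1$. Theorems~\ref{thm:geom} and~\ref{thm:dupl} show that
\begin{align*}
\Ca(D_1)&=\frac{\log(1/q_*)}{1-p}&&\iff\quad q_*\ge2p&&\iff\quad p\le p_g,\\
\Ca(D_2)&=(1+p)\log(1/q_*)&&\iff\quad q_*\ge\frac{(2+2\sqrt2)\,p}{1-p}&&\iff\quad p\le p_e .
\end{align*}
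Thus the statement in \cite{CR19} that the zero KL-gap distributions are not outputs holds above the thresholds, but fails at and below them. We prove $2/5<p_g<1/2$ and $1/10<p_e<3-2\sqrt2$. Interpolating the tables of \cite{CR19} suggests $p_g\approx0.421$ and $p_e\approx0.117$; these two decimals are not certified and are never used.

The proof rests on two facts. First, $e^{-\varphi}$ is, up to scaling, the moment sequence of a product of Poisson points. Second, this product stochastically dominates a uniform random variable. Together they control the signs of infinitely many alternating sums at once.

\paragraph{The remaining parameters}
No single analytic expression in $p$ can give either capacity on all of $(0,1)$, since the capacity is not analytic at the threshold. We do not find a closed form above the thresholds, but Theorem~\ref{thm:dual} gives an exact variational formula for every $p$. For $D_1$, Theorem~\ref{thm:beyond} shows that above $p_g$ the optimal input omits infinitely many run lengths, and that at $p=p_g+\eps$ the formula above is off by $\eps^{\Theta(1/\eps)}$.

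\paragraph{The geometric deletion channel}
Theorem~\ref{thm:del} shows that $\sup_p\Ca(D_0)=\inf_p\Ca(D_1)$, and that both capacities tend to this constant as $p\to1$. The constant is at most $\pi e^{-2-\gamma}$ nats, which is less than $0.345$ bits.

\subsection{Notation}

Logarithms are natural, and capacities are in nats unless bits are specified. We write $X(x)$ for $\Pr[X=x]$, $h$ for the binary entropy function, and $\gamma$ for Euler's constant. We use $\KL(Y\|w)=\sum_yY(y)\log(Y(y)/w(y))$ also when $w$ is a finite measure of mass other than $1$. Put
\[
L(u)=-\log u,\qquad
\ell(\tau)=\begin{cases}1/L(1-\tau),&0<\tau<1,\\0,&\tau\ge1,\end{cases}\qquad
\chi(\tau)=\frac1\tau-\ell(\tau).
\]
We use the following classical facts. On $(0,1)$ we have $\chi(\tau)=\frac12+\frac{\tau}{12}+\cdots$, a power series with positive (Gregory) coefficients. So $\chi$ is increasing and convex there, with $\chi(1)=1$ and $\chi(\tau)\le(1+\tau)/2$. In particular $0<\chi\le1$ on $(0,\infty)$. Also $\chi(1/2)<0.56$, $\int_0^1\chi=\gamma$, and hence $\int_0^1\tau\chi'(\tau)\dd\tau=1-\gamma$. Finally,
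\[
\Psi(s):=\chi(1-e^{-s})=\frac12+\sum_{k\ge1}\frac{2s}{s^2+4\pi^2k^2}\qquad\text{satisfies}\qquad \Psi'(s)\le\frac1{12}\quad(s>0).
\]

\subsection{Organization}

Section~\ref{sec:frame} sets up the tools common to both sticky channels. Sections~\ref{sec:geom}, \ref{sec:dupl}, and~\ref{sec:del} treat $D_1$, $D_2$, and $D_0$, respectively. The appendices contain an analyticity lemma and one numerical estimate.

\section{Reduction to a memoryless channel and the realizability criterion}\label{sec:frame}

Let $D\in\{D_1,D_2\}$ have mean $\lambda$ and generating function $G$. Let $Y_x$ be the sum of $x$ independent copies of $D$. An \emph{input} is a distribution $X$ on $\{1,2,\dots\}$ with finite mean, and its \emph{output} is $Y=\sum_xX(x)Y_x$.

\begin{thm}[\cite{Mit08}]
We have $\Ca(D)=\sup_X I(X;Y)/\E[X]$, where $X$ ranges over all inputs.
\end{thm}

As in Muroga's classical method \cite{Mur53}, we invert the channel matrix. The matrix $(Y_x(y))$ is triangular with nonzero diagonal, so it has a triangular inverse. That is, there are functions $b_x$ supported on $\{1,\dots,x\}$ with $\E[b_x(Y_{x'})]=\mathbf 1\{x=x'\}$. For any sequence $Q$, the sequence
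\[
X_Q(x)=\sum_{y\le x}b_x(y)Q(y)
\]
is the unique solution of $\sum_xX_Q(x)Y_x=Q$. Hence a distribution $Q$ with finite mean is an output if and only if $X_Q\ge0$; the total mass of $X_Q$ is then $1$ by Tonelli's theorem.

For both channels we will find a function $\nu\ge0$ with $\int_0^1(1-u)\nu(u)\dd u<\infty$ such that
\begin{equation}\label{eq:zero}
\varphi(y)=\int_0^1(1-u^y)\,\nu(u)\dd u\qquad\text{satisfies}\qquad \E[\varphi(Y_x)]=H(Y_x)\quad\text{for all }x\ge1 .
\end{equation}
Assume this for the rest of the section. Since $\varphi$ is nondecreasing and $Y_x\ge x$, the standard bound on entropy in terms of variance gives
\begin{equation}\label{eq:growth}
0\le\varphi(x)\le H(Y_x)\le\tfrac12\log\big(2\pi e(x\operatorname{Var}D+\tfrac1{12})\big).
\end{equation}
For $q\in(0,1)$, let $w_q(y)=q^ye^{-\varphi(y)}$ and $Z(q)=\sum_{y\ge1}w_q(y)$. By \eqref{eq:growth}, $Z$ increases from $0$ to $\infty$. Define
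\[
q_*=Z^{-1}(1),\qquad B=\lambda\log(1/q_*),\qquad \hat q=e^{-\Ca(D)/\lambda}.
\]
By \eqref{eq:zero}, $I(X;Y)=H(Y)-\E[\varphi(Y)]$. So for every input and every $q\in(0,1)$,
\begin{equation}\label{eq:id}
I(X;Y)=\lambda\,\E[X]\log(1/q)-\KL(Y\|w_q).
\end{equation}

\begin{lem}\label{lem:crit}
There is a unique capacity-achieving input. We have $\Ca(D)\le B$, with equality if and only if $X_{w_{q_*}}\ge0$. In that case $X_{w_{q_*}}$ is the capacity-achieving input.
\end{lem}
\begin{proof}
Taking $q=q_*$ in \eqref{eq:id} gives $\Ca(D)\le B$. Taking $q=\hat q$ shows that $\KL(Y\|w_{\hat q})\ge0$ for all outputs, with equality exactly for optimal inputs.

Choose inputs whose rates tend to $\Ca(D)>0$. Their means are bounded, because $I(X;Y)\le H(X)\le1+\log\E[X]$. Therefore their divergences $\KL(Y\|w_{\hat q})$ tend to $0$, and a subsequence converges to an input. This input is optimal by lower semicontinuity of the divergence, and it is unique by strict convexity. Finally, by \eqref{eq:id}, its rate equals $B$ if and only if its output is $w_{q_*}$.
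\end{proof}

\begin{remark}
Up to normalization, $w_q$ is the zero KL-gap distribution of \cite{CR19}. For $D_2$ this is a change of variables, and for $D_1$ it follows from the uniqueness argument in the proof of Theorem~\ref{thm:beyond}(i). The bound of \cite{CR19} is $\sup_{\mu\ge\lambda}r(\mu)$, where $r(\mu)=\frac\lambda\mu\inf_q(\log Z(q)-\mu\log q)$. The function $r$ increases to its maximum $B$ and then strictly decreases. So that bound is either $B$, or else it is $r(\lambda)$, which then exceeds $\Ca(D)$ because the optimal output has mean greater than $\lambda$. Hence it is tight exactly when $\Ca(D)=B$.
\end{remark}

When $B$ is not tight, it suffices to change $w_q$ in finitely many places. For a finitely supported sequence $s\ge0$, put
\[
n_s=\sum_xs_xb_x,\qquad Z_s(q)=\sum_{y\ge1}w_q(y)e^{n_s(y)},\qquad q_s=Z_s^{-1}(1).
\]
The next result is a duality statement in the spirit of Csisz\'ar's I-projections \cite{Csi75}. The choice $s=0$ gives $B$.

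\begin{thm}\label{thm:dual}
For every $p\in(0,1)$ and $D\in\{D_1,D_2\}$, we have $\Ca(D)=\inf_s\lambda\log(1/q_s)$.
\end{thm}
\begin{proof}
For any input, $\KL(Y\|w_{q_s})=\KL(Y\|w_{q_s}e^{n_s})+\sum_xs_xX(x)\ge0$. So $\Ca(D)\le\lambda\log(1/q_s)$ by \eqref{eq:id}.

For the converse, fix $q<\hat q$ and suppose that $Z_s(q)>1$ for all $s$. Let $s$ minimize $\log Z_s(q)+\|s\|_2^2/(2N)$ over $[0,\infty)^N$, and let $Q_N=w_qe^{n_s}/Z_s(q)$. The first-order conditions read $X_{Q_N}(x)+s_x/N\ge0$ for $x\le N$, with equality when $s_x>0$. Comparison with $s=0$ gives $\|s\|_2^2\le2N\log Z(q)$. Hence
\[
X_{Q_N}(x)\ge-\sqrt{2\log Z(q)/N}\quad(x\le N),\qquad \KL(Q_N\|w_q)=-\|s\|_2^2/N-\log Z_s(q)\le0 .
\]
For fixed $q'\in(q,1)$ we have $\KL(Q_N\|w_q)\ge\E[Q_N]\log(q'/q)-\log Z(q')$, so the means $\E[Q_N]$ are bounded. A subsequential limit $Q$ therefore has finite mean, $X_Q\ge0$, and $\KL(Q\|w_q)\le0$. By \eqref{eq:id}, the input $X_Q$ has rate at least $\lambda\log(1/q)>\Ca(D)$, a contradiction. Thus for each $q<\hat q$ some $s$ has $q_s\ge q$.
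\end{proof}

We now turn to the sign of $X_{w_q}$. Equation \eqref{eq:zero} says that $\varphi$ is a Bernstein function, so it has a probabilistic representation (cf.\ \cite{SSV12}). Let $U$ be the product of the points of a Poisson process on $(0,1)$ with intensity $u\nu(u)$, and let $V$ be uniform on $(0,1)$.

\begin{lem}\label{lem:U}
We have $U>0$ almost surely, and
\begin{equation}\label{eq:mom}
w_q(y)=w_q(1)\,\E[(qU)^{y-1}],\qquad y\ge1.
\end{equation}
Moreover, $U$ stochastically dominates $V$ provided that
\begin{equation}\label{eq:dom}
\int_0^au\nu(u)\dd u\le\int_0^a\frac{\dd u}{L(u)}\qquad\text{for all }a\in(0,1).
\end{equation}
\end{lem}
\begin{proof}
Since $uL(u)\le1-u$, we have $\E[L(U)]=\int_0^1 uL(u)\nu(u)\dd u<\infty$, so $U>0$. Campbell's formula gives
\[
\E[U^k]=\exp\Big(-\int_0^1(1-u^k)u\nu(u)\dd u\Big)=e^{\varphi(1)-\varphi(k+1)},
\]
which is \eqref{eq:mom}. With intensity $1/L(u)$ the same formula gives the moments $1/(k+1)$, so the product of the points is then uniform. Generate both processes from one unit-rate Poisson process on $(0,\infty)$ by inverting their cumulative intensities (with value $1$ beyond the total mass). Under \eqref{eq:dom}, each point of the first process is at least the corresponding point of the second.
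\end{proof}

\section{The geometric sticky channel}\label{sec:geom}

Here $\lambda=1/\pb$ and $Y_x(y)=\binom{y-1}{x-1}\pb^{\,x}p^{y-x}$. The binomial theorem gives $b_x(y)=\pb^{\,-x}\binom{x-1}{y-1}(-p)^{x-y}$. So \eqref{eq:mom} will yield
\begin{equation}\label{eq:X1}
X_{w_q}(x)=w_q(1)\,\pb^{\,-x}\,\E[(qU-p)^{x-1}].
\end{equation}

\subsection{The zero KL-gap distribution as a mixture}

For $u\in(0,1)$, set
\[
v=G(u)=\frac{\pb u}{1-pu},\qquad\theta=\frac{1-u}{pu},
\]
so that $\E[u^{Y_x}]=v^x$. Since $\frac1{1-u}=\frac1{1-v}+\frac1\theta$, we may define
\begin{equation}\label{eq:K}
K(u)=\frac1{L(u)}-\frac1{L(v)}-\ell(\theta)=\chi(1-v)-\chi(1-u)+\chi(\theta).
\end{equation}
The second form and $v<u$ show that $0<K\le2$. The first form shows that $K(u)=O(L(u)^{-2})$ as $u\to0$. So $\nu(u)=K(u)/(u(1-u))$ is admissible in \eqref{eq:zero}, and we put
\begin{equation}\label{eq:phi1}
\varphi(y)=\int_0^1\frac{1-u^y}{u(1-u)}\,K(u)\dd u .
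\end{equation}
The following computation rearranges the entropy integrals of \cite{Kne98,Che17a,CR19}. What matters for us is that it produces a single positive kernel.

\begin{lem}
The function \eqref{eq:phi1} satisfies \eqref{eq:zero}.
\end{lem}
\begin{proof}
We have $H(Y_x)=xh(p)/\pb-\E[\log\Gamma(Y_x)]+\log\Gamma(x)+\E[\log\Gamma(Y_x-x+1)]$. Malmst\'en's formula states that, for integers $n\ge1$,
\begin{equation}\label{eq:malm}
\log\Gamma(n)=\int_0^1\Big(n-1-\frac{1-t^{n-1}}{1-t}\Big)\frac{\dd t}{L(t)},
\end{equation}
and its integrand is nonnegative. For $t=1-\theta\in(0,1)$ we have $\E[t^{Y_x-x}]=v^x$. Tonelli's theorem therefore gives
\begin{align*}
\E[\log\Gamma(Y_x)]&=\int_0^1\Big(\frac x{\pb}+\frac{1-u}u-\frac{1-v^x}{u(1-u)}\Big)\frac{\dd u}{L(u)},\\
\log\Gamma(x)&=\int_0^1\Big(x+\frac{1-v}v-\frac{1-v^x}{v(1-v)}\Big)\frac{\dd v}{L(v)},\\
\E[\log\Gamma(Y_x-x+1)]&=\int_0^1\Big(\frac{xp}{\pb}-\frac{1-v^x}{1-t}\Big)\frac{\dd t}{L(t)} .
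\end{align*}
Restrict all three integrals to the ranges corresponding to $\delta<u<1-\eps$, and let $\delta,\eps\to0$.

Because $\frac{\dd u}{u(1-u)}=\frac{\dd v}{v(1-v)}=\frac{\dd t}{1-t}$, the terms containing $1-v^x$ contribute $\int_0^1(1-v^x)\nu(u)\dd u=\E[\varphi(Y_x)]$ to $H(Y_x)$. The upper limits for $v$ and $t$ are $1-\eps/\pb+O(\eps^2)$ and $1-\eps/p+O(\eps^2)$. Since $1/\pb=1+p/\pb$, the terms proportional to $x$ contribute $x\log\pb+(xp/\pb)\log p=-xh(p)/\pb$. The two remaining terms have the same integrand over slightly different ranges, and their difference is $O(\eps+1/L(\delta))$.
\end{proof}

\subsection{When the distribution is a channel output}

\begin{lem}\label{lem:dom1}
If $p\le1/2$, then \eqref{eq:dom} holds.
\end{lem}
\begin{proof}
Write $\tau=1-u$ and $\Delta(u)=1/L(u)-K(u)/\tau$. We must show that $\int_0^a\Delta\ge0$ for all $a$. We use throughout that
\begin{equation}\label{eq:shift}
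L(v)-L(u)=\log(1+p\tau/\pb)\le\tau .
\end{equation}

First let $u\le1/2$, and put $m=L(u)-u>0$. By \eqref{eq:K} and \eqref{eq:shift},
\[
\Delta(u)\ge\frac1{L(u)}-\frac1{L(u)(L(u)+\tau)}=\frac{m}{L(u)(m+1)}\ge\frac1{m+\frac32+\frac1{2m}}>0 .
\]
For $u\in[1/16,1/2]$ we have $0.19\le m\le2.72$, and the last denominator is at most $9/2$. Hence $\int_0^{1/2}\Delta\ge\frac29\cdot\frac7{16}=\frac7{72}$.

Now let $\tau\le1/2$. By \eqref{eq:shift} and $\Psi'\le1/12$, we have $K(u)\le\chi(\theta)+\tau/12$. Since $1/L(u)=1/\tau-\chi(\tau)$ and $\chi(1/2)+1/12<2/3$, it follows that
\[
\Delta(u)\ge\frac{1-\chi(\theta)}\tau-\frac23 .
\]
Let $\tau_0=p/(1+p)$, the point where $\theta=1$. There are four ranges.
\begin{itemize}
\item If $\tau\le p/2$, then $\theta\le2/3$, so $1-\chi(\theta)\ge1/6$. As $\tau\le1/4$, we get $\Delta\ge0$.
\item If $p/2\le\tau\le\tau_0$, then $\Delta\ge-2/3$.
\item If $\tau_0\le\tau\le p$, then $\frac{1-\chi(\theta)}\tau=\frac{(1+p)(\tau-\tau_0)}{\tau^2}\ge\frac{\tau-\tau_0}{p-\tau_0}$.
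\item If $\tau\ge p$, then $\chi(\theta)=1/\theta\le1-\tau$, so $\Delta\ge0$.
\end{itemize}
The negative part of $\Delta$ thus has integral at most
\[
\frac23\Big(\tau_0-\frac p2\Big)+\frac29(p-\tau_0)=\frac{p(3-p)}{9(1+p)}\le\frac5{54}<\frac7{72}.
\]
All of it lies in $u\ge1/2$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:sign1}
Let $p,q\in(0,1)$. If $q\ge2p$, then $X_{w_q}(x)>0$ for all $x$. If $q<2p$, then $X_{w_q}(x)<0$ for all large even $x$.
\end{lem}
\begin{proof}
Since $\nu>0$, we have $\Pr[U\le a]>0$ for all $a>0$. In particular $U$ is not constant, so \eqref{eq:X1} is positive for odd $x$. Let $x$ be even, so that $u\mapsto(qu-p)^{x-1}$ is strictly increasing.

If $q\ge2p$, then $p<1/2$, and $U$ dominates $V$ by Lemmas~\ref{lem:U} and~\ref{lem:dom1}. The two laws differ, because $\E[U^k]=\Omega(k^{-1/2})$ by \eqref{eq:growth}. Therefore
\[
\E[(qU-p)^{x-1}]>\E[(qV-p)^{x-1}]=\frac{(q-p)^x-p^x}{qx}\ge0 .
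\]
If $q<2p$, choose $a>0$ with $p-qa>(q-p)_+$. Then the expectation is at most $(q-p)_+^{x-1}-(p-qa)^{x-1}\Pr[U\le a]$, which is eventually negative.
\end{proof}

\subsection{The capacity of the geometric sticky channel}

It remains to understand the condition $q_*\ge2p$. We indicate dependence on $p$ by writing $\varphi_p$, $Z_p$, and $q_*(p)$.

\begin{lem}\label{lem:mono}
The function $q_*(p)/p^{0.98}$ is nonincreasing on $(0,1/2]$.
\end{lem}
\begin{proof}
For fixed $u$, $K$ is locally absolutely continuous in $p$. As $\chi(\theta)$ decreases in $p$ while $\theta<1$,
\[
\partial_pK\le\chi'(1-v)\frac{v(1-v)}{\pb}+\frac u{1-u}\,\mathbf 1\Big\{u<\frac1{1+p}\Big\}.
\]
We have $\dd u/u=(1-pu)\dd v/v\le\dd v/v$. So the integral of the right-hand side against $\dd u/u$ is at most
\[
\frac{1-\gamma}{\pb}+\log\Big(1+\frac1p\Big)\le\frac1p\Big(1-\gamma+\frac{\log3}2\Big)<\frac{0.98}p .
\]
Since $(1-u^y)/(1-u)\le y$, we obtain $\varphi_{p'}(y)-\varphi_p(y)\le0.98\,y\log(p'/p)$ for $p<p'\le1/2$. Hence $Z_{p'}(q(p'/p)^{0.98})\ge Z_p(q)$, and taking $q=q_*(p)$ finishes the proof.
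\end{proof}

\begin{thm}\label{thm:geom}
With $\varphi_p$ as in \eqref{eq:phi1}, the equation $\sum_{y\ge1}(2p)^ye^{-\varphi_p(y)}=1$ has a unique root $p_g\in(0,1/2)$, and $p_g>2/5$. For $0<p\le p_g$,
\[
\Ca(D_1)=\frac{\log(1/q_*)}{1-p},
\]
and the unique capacity-achieving input, which has full support, is
\[
X(x)=\frac1{(1-p)^x}\sum_{y=1}^x\binom{x-1}{y-1}(-p)^{x-y}q_*^y\,e^{-\varphi_p(y)} .
\]
For $p>p_g$ the capacity is strictly smaller than $\log(1/q_*)/(1-p)$. The capacity is real-analytic on $(0,p_g)$ but not at $p_g$.
\end{thm}
\begin{proof}
The function $q_*(p)$ is real-analytic on $(0,1)$ by Lemma~\ref{lem:an} in Appendix~\ref{app:an}. The ratio $q_*(p)/(2p)$ is strictly decreasing on $(0,1/2]$ by Lemma~\ref{lem:mono}. It exceeds $1$ at $p=2/5$ by Appendix~\ref{app:num}, and it is less than $1$ for $p\ge1/2$. So it equals $1$ at a unique point $p_g$, and $q_*\ge2p$ exactly when $p\le p_g$. Now apply Lemmas~\ref{lem:crit} and~\ref{lem:sign1}. If the capacity were analytic at $p_g$, it would agree with the analytic function $B$ on both sides of $p_g$, which it does not.
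\end{proof}

In particular, the upper bounds tabulated in \cite{CR19} for $p\le0.4$ are evaluations of the capacity itself, such as $0.714114$ bits at $p=0.1$ and $0.438318$ bits at $p=0.4$.

\subsection{Beyond the threshold}

The next theorem describes what changes at $p_g$. It also accounts for the near-agreement of the known bounds somewhat past $p_g$.

\begin{thm}\label{thm:beyond}
For the geometric sticky channel, the following hold.
\begin{enumerate}
\item[(i)] If $p>p_g$, the capacity-achieving input vanishes at infinitely many run lengths.
\item[(ii)] If $p=p_g+\eps$, then $B-\Ca(D_1)=\exp\big(-\Theta(\eps^{-1}\log(1/\eps))\big)$ as $\eps\to0^+$.
\end{enumerate}
\end{thm}
\begin{proof}[Proof of (i)]
Let $X$ be optimal, with output $Y$. Mixing $X$ with a point mass gives the usual optimality conditions: $\KL(Y_x\|Y)\le x\,\Ca(D_1)$ for all $x$, with equality when $X(x)>0$. The case $x=1$ shows that $Y$ has full support. Put $n=\log(Y/w_{\hat q})$. Then $|n(y)|=O(y)$, since $Y\ge X(x)Y_x$ for every $x$. By \eqref{eq:zero}, the numbers $s_x=\E[n(Y_x)]=x\,\Ca(D_1)-\KL(Y_x\|Y)$ vanish on the support of $X$.

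Suppose that $X$ has only finitely many zeros. Then $s$ is finitely supported, and $n'=n-n_s$ satisfies $\E[n'(Y_x)]=0$ for all $x$. The series $F(z)=\sum_yn'(y)z^{y-1}$ converges for $|z|<1$, and
\[
\E[n'(Y_x)]=\pb^{\,x}F^{(x-1)}(p)/(x-1)!.
\]
So $F\equiv0$. Thus $Y-w_{\hat q}$ is finitely supported, and for some polynomial $P$,
\[
\pb^{\,x}X(x)=w_{\hat q}(1)\,\E[(\hat qU-p)^{x-1}]+(-p)^xP(x).
\]

By Theorem~\ref{thm:geom}, $\hat q>q_*$. If $\hat q\ge2p$, then $w_{\hat q}/Z(\hat q)$ would be an output whose divergence from $w_{\hat q}$ is $-\log Z(\hat q)<0$, contradicting \eqref{eq:id}. So $\hat q<2p$, and the expectation above is $o(p^x)$ because $U>0$. If $P\not\equiv0$, then $X(x)$ eventually alternates in sign. If $P\equiv0$, then $X$ has negative entries by Lemma~\ref{lem:sign1}. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $q=q_*=2p(1-\delta)$. Lemmas~\ref{lem:mono} and~\ref{lem:an} give $\delta=\Theta(\eps)$. Below, $c$ and $C$ denote positive constants independent of $\eps$, which may change between occurrences. Let $X^*=X_{w_q}$ and $T=2(1-\delta)U-1$. Then
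\[
X^*(k+1)=w_q(1)\,\pb^{\,-k-1}p^k\,\E[T^k].
\]

\emph{Lower bound on the gap.} For $u\le1/2$ we have $\ell(\theta)=0$, so $u\nu(u)\ge K(u)\ge c/L(u)^2\ge cu$ by \eqref{eq:K} and \eqref{eq:shift}. Hence $\Pr[U\le1/(4k)]\ge ck^{-2}$. For odd $k$ this gives $\E[T^k]\le(1-2\delta)^k-ck^{-2}$. Let $k$ be the least odd integer above $2\delta^{-1}\log(1/\delta)$. Then $(1-2\delta)^k\le\delta^4=o(k^{-2})$, and so $\pb^{\,k+1}X^*(k+1)\le-cp^kk^{-2}$.

The optimal output $Y$ has $X_Y(k+1)\ge0$, and $|\pb^{\,k+1}b_{k+1}(y)|\le(1+p)^k$. Thus $\|Y-w_q\|_1\ge e^{-Ck}$. The optimal mean $\E[X]$ is bounded, because $\Ca(D_1)\,\E[X]\le1+\log\E[X]$ and the uniform input on $\{1,2\}$ shows $\Ca(D_1)\ge c$. Pinsker's inequality and \eqref{eq:id} now give $B-\Ca(D_1)\ge e^{-Ck}$.

\emph{Upper bound on the gap.} Let $N=\lfloor\log(1/\delta)/(20\delta)\rfloor$. We claim that $X^*(x)\ge0$ for $x\le N$. Only $x=k+1$ with $k$ odd needs attention. By Lemma~\ref{lem:dom1},
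\[
\E[(-T)_+^k]\le\E[(1-2(1-\delta)V)_+^k]\le1/k .
\]
When $U\ge3/4$ we have $T\ge(1-4\delta)(2U-1)\ge(1-4\delta)U^3$. Hence, by \eqref{eq:growth}, for all $k$ above some constant,
\[
\E[T_+^k]\ge(1-4\delta)^k\big(\E[U^{3k}]-(3/4)^{3k}\big)\ge c(1-4\delta)^kk^{-1/2}.
\]
The function $c(1-4\delta)^kk^{1/2}$ is log-concave in $k$. For small $\delta$ it exceeds $1$ both at a large constant $k_1$ and at $N$, so it exceeds $1$ in between. For $k<k_1$, positivity follows by continuity from the strict positivity at $p=p_g$. This proves the claim.

Since $|T|\le1$, we have $|X^*(x)|\le C(p/\pb)^x$, where $p/\pb$ is bounded away from $1$. By Fubini's theorem $\sum_xX^*(x)=1$, so $S=\sum_{x\le N}X^*(x)=1+O(e^{-cN})$. Let $X'$ be the restriction of $X^*/S$ to $x\le N$, and let $Y'$ be its output. By triangularity, $Y'(y)=w_q(y)/S$ for $y\le N$. Also $\E[z^{Y'}]=\E[G(z)^{X'}]\le C$ for some fixed $z>1$. Using \eqref{eq:id} and $\log(1/w_q(y))\le Cy$, we conclude that
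\[
B-\Ca(D_1)\le\KL(Y'\|w_q)\le|\log S|+C\sum_{y>N}y\,Y'(y)\le Ce^{-cN}.\qedhere
\]
\end{proof}

\section{The elementary duplication channel}\label{sec:dupl}

Now $\lambda=1+p$, $G(z)=z(\pb+pz)$, and $Y_x-x$ is binomial with parameters $x$ and $p$. The plan is the same as before. The new feature is that inverting $G$ brings in the Catalan numbers.

\subsection{The zero KL-gap distribution as a mixture}

For $\tau\in(0,1)$, define
\[
J(\tau)=\ell(\tau)-\ell(\tau/p)-\ell(\tau/\pb)=\chi(\tau/p)+\chi(\tau/\pb)-\chi(\tau)\le2 .
\]
Since $\tau\ell(\tau)$ is nonincreasing, $\ell(\tau/a)\le a\ell(\tau)$ for $a\le1$, and so $J\ge0$. Furthermore,
\[
\int_0^1J=\lim_{\eps\to0}\Big(p\int_\eps^{\eps/p}\ell+\pb\int_\eps^{\eps/\pb}\ell\Big)=h(p).
\]
Let $z_p(\tau)=\big(\sqrt{(1+p)^2-4p\tau}-\pb\big)/(2p)$ be the solution $z\in(0,1)$ of $G(z)=1-\tau$. Equivalently, $\tau=(1-z)(1+pz)$. Put
\begin{equation}\label{eq:phi2}
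\varphi(y)=\int_0^1\big(1-z_p(\tau)^y\big)J(\tau)\frac{\dd\tau}\tau .
\end{equation}
This has the form in \eqref{eq:zero}, with $\nu(u)=G'(u)J(\tau)/\tau$ and $\tau=1-G(u)$.

\begin{lem}
The function \eqref{eq:phi2} satisfies \eqref{eq:zero}. If $p\le1/5$, then \eqref{eq:dom} holds.
\end{lem}
\begin{proof}
Let $g(\tau)=(1-(1-\tau)^x)/\tau$. If $A$ is binomial with parameters $x$ and $a\in(0,1]$, then \eqref{eq:malm} and the substitution $\tau=a(1-t)$ give $\E[\log A!]=\int_0^1(x-g(\tau))\ell(\tau/a)\dd\tau$. Applying this with $a=1,p,\pb$ yields
\[
H(Y_x)=xh(p)-\int_0^1(x-g)J=\int_0^1gJ=\E[\varphi(Y_x)].
\]

Let $p\le1/5$. We claim that $J(\tau)\le1+\tau/4$. If $\tau\le\pb/2$, convexity gives $\chi(\tau/\pb)\le\frac12+0.12\,\tau/\pb\le\frac12+\frac\tau4$, while $\chi(\tau/p)\le1$ and $\chi(\tau)\ge\frac12$. If $\tau>\pb/2$, then $\chi(\tau/p)=p/\tau\le\frac12$, so $J(\tau)\le1$. This proves the claim.

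Now take $\tau=(1-u)(1+pu)\le2L(u)$. Since $G'(u)\le1+pu$,
\[
u\nu(u)\le\frac u{1-u}\Big(1+\frac{L(u)}2\Big)\le\frac u{1-u}\cdot\frac{e^{L(u)}-1}{L(u)}=\frac1{L(u)} .\qedhere
\]
\end{proof}

\subsection{The capacity of the elementary duplication channel}

Let $\rho_0=2+2\sqrt2$.

\begin{lem}\label{lem:sign2}
Let $p,q\in(0,1)$. If $q\pb/p\ge\rho_0$, then $X_{w_q}(x)>0$ for all $x$. Otherwise $X_{w_q}(x)<0$ for all large even $x$.
\end{lem}
\begin{proof}
The sequence $X_Q$ is determined by the formal identity $\sum_xX_Q(x)G(z)^x=\sum_yQ(y)z^y$. Put $\zeta=pz/\pb$ and $\omega=\zeta(1+\zeta)$, so that $G(z)=\pb^{\,2}\omega/p$. Define polynomials $R_x$ by $\zeta/(1-\rho\zeta)=\sum_{x\ge1}R_x(\rho)\omega^x$. Then \eqref{eq:mom} gives
\[
X_{w_q}(x)=w_q(1)\,\frac{\pb}p\Big(\frac p{\pb^{\,2}}\Big)^x\,\E\big[R_x(Uq\pb/p)\big].
\]

Let $\sigma$ be the probability measure on $[0,4]$ with density $\frac1{2\pi}\sqrt{(4-s)/s}$. Its moments are the Catalan numbers $c_k=\frac1{k+1}\binom{2k}k$, and
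\[
\zeta=\frac{\sqrt{1+4\omega}-1}2=\int\frac{\omega}{1+s\omega}\dd\sigma(s)\qquad(\omega>-1/4).
\]
For $\rho>0$, let $\alpha=\alpha(\rho)=\rho^2/(1+\rho)$. From $(1-\rho\zeta)(1+\rho+\rho\zeta)=(1+\rho)(1-\alpha\omega)$ we get
\[
\frac\zeta{1-\rho\zeta}=\frac{\rho\omega+\zeta}{(1+\rho)(1-\alpha\omega)},\qquad\text{so}\qquad
(1+\rho)R_x(\rho)=\rho\alpha^{x-1}+\int\frac{\alpha^x-(-s)^x}{\alpha+s}\dd\sigma(s).
\]
Taking $\omega=1/\alpha$ in the formula for $\zeta$ shows that $\int\dd\sigma(s)/(\alpha+s)=1/\rho$. Since $\alpha'(\rho)=1-(1+\rho)^{-2}$, we arrive at
\begin{equation}\label{eq:R}
R_x(\rho)=\alpha(\rho)^{x-1}\alpha'(\rho)-(-1)^x\int\frac{s^x}{\rho^2+s(1+\rho)}\dd\sigma(s).
\end{equation}
Thus $R_x$ is positive for odd $x$ and increasing for even $x$. Note that $\alpha(\rho_0)=4$.

Let $x$ be even and $\rho=q\pb/p$. If $\rho\ge\rho_0$, then $p<1/(1+\rho_0)<1/5$, so $U$ dominates $V$. The integral in \eqref{eq:R} is at most $c_{x-1}\le4^x/(8x)$. Hence
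\[
\E[R_x(\rho U)]\ge\E[R_x(\rho_0V)]\ge\frac{4^x}{x}\Big(\frac1{\rho_0}-\frac18\Big)>0 .
\]
If $\rho<\rho_0$, then $\E[R_x(\rho U)]\le R_x(\rho)\le\alpha(\rho)^{x-1}-c_x/(\rho+2)^2$. This is eventually negative, because $\alpha(\rho)<4=\lim_x c_x^{1/x}$.
\end{proof}

\begin{thm}\label{thm:dupl}
With $\varphi$ as in \eqref{eq:phi2}, the equation $(1-p)q_*(p)=(2+2\sqrt2)p$ has a unique root $p_e\in(0,1)$, and $1/10<p_e<3-2\sqrt2$. For $0<p\le p_e$,
\[
\Ca(D_2)=(1+p)\log(1/q_*).
\]
The unique capacity-achieving input then has full support, and is determined by
\[
\sum_{x\ge1}X(x)\,(\pb z+pz^2)^x=\sum_{y\ge1}e^{-\varphi(y)}(q_*z)^y .
\]
For $p>p_e$ the capacity is strictly smaller than $(1+p)\log(1/q_*)$. The capacity is real-analytic on $(0,p_e)$ but not at $p_e$.
\end{thm}
\begin{proof}
We first show that $q_*\pb/p$ is strictly decreasing. We have
\[
\partial_pJ\le\frac{\mathbf 1\{\tau>p\}}{\tau}+\mathbf 1\{\tau<\pb\}\frac{\tau}{\pb^{\,2}}\chi'(\tau/\pb).
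\]
The right-hand side has integral $\log(1/p)+1-\gamma<1/p$ over $\tau\in(0,1)$. Moreover, $z_p(\tau)$ increases with $p$, $J\ge0$, and $1-z_p(\tau)^y\le y\tau$. Hence $\varphi_{p'}(y)-\varphi_p(y)\le y\log(p'/p)$ for $p<p'$. As in Lemma~\ref{lem:mono}, $q_*(p)/p$ is nonincreasing, so $q_*\pb/p$ is strictly decreasing.

At $p=3-2\sqrt2$ we have $\pb/p=\rho_0$, so $q_*\pb/p<\rho_0$. At $p=1/10$, the bound $1-z_p(\tau)\ge\tau/(1+p)$ gives $\varphi(y)\ge h(p)/(1+p)>0.29$. Then
\[
Z(\rho_0/9)\le e^{-0.29}\frac{\rho_0}{9-\rho_0}<1,
\]
so $q_*\pb/p>\rho_0$. Lemmas~\ref{lem:crit}, \ref{lem:sign2}, and~\ref{lem:an} finish the proof as in Theorem~\ref{thm:geom}.
\end{proof}

\section{Geometric replications with deletions}\label{sec:del}

We place a continuous-time channel between $D_0$ and $D_1$. Comparing repeat channels by composition goes back to Mitzenmacher and Drinea \cite{MD06}, and is developed systematically in \cite{AD26}. The use of a gamma density in a dual bound is familiar from the Poisson channel \cite{LM09}. Let $T_x$ be the sum of $x$ independent exponential variables of mean $1$, and define
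\[
C_\Gamma=\sup_X\frac{I(X;T_X)}{\E[X]} .
\]

\begin{thm}\label{thm:del}
For every $p\in(0,1)$,
\[
\Ca(D_0)\le C_\Gamma\le\Ca(D_1)\le\Ca(D_0)+3\pb\log(e/\pb).
\]
In particular, both capacities tend to $C_\Gamma$ as $p\to1$. Moreover, $C_\Gamma\le\pi e^{-2-\gamma}$ nats, which is less than $0.345$ bits.
\end{thm}
\begin{proof}
By Dobrushin's theorem \cite{Dob67}, each capacity is the limit of $\frac1n$ times the largest mutual information between an $n$-bit input and its output.

Hold each of the $n$ input bits for an independent exponential time of mean $1$. Given the first bit and the number of runs, the resulting waveform is the output of the memoryless channel $x\mapsto T_x$ on the run lengths. So it carries at most $\log(2n)+nC_\Gamma$ nats about the input. Sampling it at the points of a Poisson process of rate $p/\pb$ simulates the geometric deletion channel, which gives the first inequality. For the second, note that a sum of $Y_x$ independent exponential variables of mean $\pb$ is distributed as $T_x$, and apply data processing.

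For the third, obtain the output $W_0$ of $D_0$ from the output $W_1$ of $D_1$ by removing the block of copies of each input bit independently with probability $\pb$. To recover $W_1$ from $W_0$, it suffices to know the number of removed blocks and three items for each of them: its bit, its length, and the number $g$ of surviving symbols since the previous removed block (or the start). On average there are $n\pb$ removed blocks. Each length has entropy $h(p)/\pb\le\log(e/\pb)$. The values $g$ have total mean at most $np/\pb$. Encoding them with the distribution $\pb^{\,2}(1-\pb^{\,2})^g$ costs at most $2n\pb\log(1/\pb)+n\pb$ nats on average. Altogether,
\[
H(W_1\mid W_0)\le\log(n+1)+3n\pb\log(e/\pb),
\]
which proves the third inequality.

Finally, let $a=\pi e^{-2-\gamma}$, and let $Q$ have density $\sqrt{a/(\pi t)}\,e^{-at}$ on $(0,\infty)$. With $\psi=\Gamma'/\Gamma$,
\[
\KL(T_x\|Q)=ax+1+\frac\gamma2-f(x),\qquad f(x)=x+\log\Gamma(x)+\Big(\frac12-x\Big)\psi(x).
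\]
We have $f(1)=1+\gamma/2$. Also $f'(x)=1-(x-\frac12)\psi'(x)>0$ for $x\ge1$, by the standard bound $\psi'(x)<1/(x-\frac12)$. So $\KL(T_x\|Q)\le ax$ for all $x\ge1$, and hence $C_\Gamma\le a$.
\end{proof}

\begin{remark}
Any upper bound on $\Ca(D_1)$ at one parameter now bounds $\Ca(D_0)$ at all parameters. The numerical bound of \cite{MTL12} at $p=0.99$, as tabulated in \cite{CR19}, gives $\Ca(D_0)\le0.288476$ bits for every $p$.
\end{remark}

\section{Conclusions and future directions}

The zero KL-gap distributions of \cite{CR19} solve the capacity problem for the two standard sticky channels precisely on the intervals $(0,p_g]$ and $(0,p_e]$. Beyond these intervals we have only the variational formula of Theorem~\ref{thm:dual}. A more explicit answer there seems to require knowing which run lengths the optimal input omits. We do not know the density of the omitted lengths, nor whether the capacity has further singularities. The exact value of $C_\Gamma$ also remains open.

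\appendix

\section{Analytic dependence on the replication parameter}\label{app:an}

\begin{lem}\label{lem:an}
For both $D_1$ and $D_2$, the function $q_*(p)$ is real-analytic on $(0,1)$.
\end{lem}
\begin{proof}
Fix $p_0\in(0,1)$. It suffices to extend each $\varphi_p(y)$ holomorphically to a disc around $p_0$, independent of $y$, on which $|\varphi_p(y)|\le Cy$. Cauchy's estimate then gives $|\varphi_p(y)-\varphi_{p_0}(y)|\le C'y|p-p_0|$ on a smaller disc. Since $\varphi_{p_0}\ge0$, the series $Z_p(q)$ converges uniformly in a complex neighborhood of $(p_0,q_*(p_0))$. As $\partial_qZ>0$ at that point, the implicit function theorem applies.

For $D_1$, split $K$ according to the second form in \eqref{eq:K}, and let $\eta(s)=\log\frac{1-pe^{-s}}{1-p}$. Then $\varphi=\varphi^{(1)}+\varphi^{(2)}$, where
\begin{equation}\label{eq:split}
\varphi^{(1)}(y)=\int_0^\infty\frac{1-e^{-sy}}{1-e^{-s}}\big(\Psi(s+\eta(s))-\Psi(s)\big)\dd s,\qquad
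\varphi^{(2)}(y)=\int_0^\infty\big(1-(1+p\theta)^{-y}\big)\chi(\theta)\frac{\dd\theta}\theta .
\end{equation}
On a small disc, $\eta$ is uniformly bounded and $|\operatorname{Im}\eta|\le1$. In the strip $|\operatorname{Im}s|\le1$, the function $\Psi$ is holomorphic with $\Psi'(s)=O(1/(1+|s|^2))$. Also $|1-(1+p\theta)^{-y}|\le\min(2,y\theta)$. So both integrals are holomorphic in $p$ and are $O(y)$.

For $D_2$, let $g(\tau)=1-z_p(\tau)^y$. Then $\varphi(y)$ is a signed sum, over $a\in\{p,\pb,1\}$, of the terms
\[
\int_0^1g(\tau)\chi(\tau/a)\frac{\dd\tau}\tau=\int_0^1g(at)\chi(t)\frac{\dd t}t+a\int_a^1g(\tau)\frac{\dd\tau}{\tau^2}.
\]
For complex $p$ near $p_0$, take the last integral along a segment. All arguments of $g$ then lie in a thin sector of the closed unit disc around $[0,1]$, where $z_p(\tau)$ is jointly holomorphic. We have $z_p(\tau)=1-\tau/(1+p)+O(\tau^2)$ near $0$, and $0\le z_{p_0}<1$ on $(0,1]$. So if the disc and the sector are small enough, then $|z_p(\tau)|\le1$ and $|g(\tau)|\le Cy|\tau|$. This gives the required extension and bound.
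\end{proof}

\section{Proof that $q_*>4/5$ at $p=2/5$ for the geometric sticky channel}\label{app:num}

We bound both parts of \eqref{eq:split} from below at $p=2/5$. First, $\varphi^{(1)}(y)\ge\varphi^{(1)}(1)$. Write the integrand of $\varphi^{(1)}(1)$ as $(1-\Psi(s))-(1-\Psi(s+\eta(s)))$. Substitute $v=e^{-s}$ in the first term and $v=e^{-s-\eta(s)}$ in the second. The boundary term at infinity vanishes because $\Psi\to1$, and we obtain
\[
\varphi^{(1)}(1)=\int_0^1\frac{p\,(1-\chi(1-v))}{\pb+pv}\dd v\ge\frac{p(1-\gamma)^2}{\pb(1-\gamma)+p/4}>0.2 .
\]
The first inequality is Cauchy--Schwarz, together with $\int_0^1(1-\chi)=1-\gamma$ and $0\le1-\chi\le1/2$ on $(0,1)$.

Next, replacing $\chi$ by $1/2$ on $(0,1)$ gives $\varphi^{(2)}\ge\beta$, where $\beta$ is increasing. With $r=1/(1+p)=5/7$, it satisfies
\[
\beta(1)=\frac12\log\frac75+\frac25\log\frac72,\qquad
\beta(y+1)-\beta(y)=\frac{1-r^y}{2y}+\frac25\sum_{k>y}\frac{r^k}k\quad(y\ge1).
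\]
So $\beta(1),\dots,\beta(6)$ exceed $0.66$, $1.02$, $1.26$, $1.43$, $1.56$, and $1.67$, respectively. Using $\beta(y)\ge\beta(6)$ for $y\ge6$, we get
\[
Z(4/5)\le e^{-0.2}\,(0.414+0.231+0.146+0.099+0.069+0.247)=1.206\,e^{-0.2}<1 .
\]
Hence $q_*>4/5$.

\end{document}
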